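\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Passive memristive networks always come to rest:\\ saturation, finite-time freezing and optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation of Caravelli, Traversa and Di Ventra for a passive memristive circuit with constant sources, including the physical bounds on the memory variables. We show that every trajectory converges to a fixed point, for every graph, source vector, decay constant and strength of the non-linearity. If the decay constant is non-negative, the fixed point is reached in finite time. Periodic and chaotic attractors are therefore impossible. The known quartic Lyapunov function can increase once a memristor saturates, and we replace it with a function of the memory and of a filtered current. We also determine what the circuit optimizes. With positive decay, the stable states are binary and are exactly the local minima of an explicit concave functional. Without decay, the circuit finds the global minimum of a convex flow problem, in a time which we bound optimally up to a logarithm of the number of memristors.
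\end{abstract}

\section{Introduction}

Memristors are resistors whose resistance changes with the current that flows through them \cite{strukov}. Networks of these devices have been proposed as analog optimizers: one applies constant voltages, waits, and reads the answer from the final resistances. For this to work the circuit must settle, and one must know which problem its final state solves.

Both questions can be posed for the exact network equation derived in \cite{ctd}. Caravelli \cite{mise} showed that for passive components the linearization at an interior fixed point has real eigenvalues, which excludes oscillations close to that point. He also interpreted the dynamics as a constrained gradient descent, for weak non-linearity and no decay. Both results concern the \textit{bulk}, where no memristor has reached a limiting resistance.

Later work looked for Lyapunov functions. One was found for a mean-field circuit \cite{barucca}, and one for general circuits under restrictions on the sources \cite{asym}. The closest result to ours is that of Sheldon, Caravelli and Coffrin \cite{scc} (see also \cite{phases}), whose quartic function decreases in the bulk for all parameters. These authors point out that their derivation omits the boundaries, which they test numerically. They also show that interior fixed points are unstable, so the boundaries are where the long-time behavior is decided. Barrows, Sheldon and Caravelli \cite{barrows} consider non-linear resistances and window functions, and report that their analysis then does not always yield a stable equilibrium. Convergence results are known for other models, such as memristive neural networks \cite{dimarco} and circuits described in the flux--charge domain \cite{mixed}. To our knowledge, convergence for the equation of \cite{ctd,mise} with its boundaries has remained open.

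In this paper we prove it for all values of the parameters. We first show, on a circuit with two memristors, that the quartic function fails at the boundary. We then derive an inequality for a single memristor which remains valid under saturation, and sum it over the circuit. Finally, we identify the functionals being minimized at arbitrary non-linearity.

The general strategy comes from control theory. We use storage functions \cite{willems}, a linear filter as a multiplier \cite{zf}, and passivity relative to an equilibrium \cite{hines,burger}. What is new is the storage functions for the saturating memristor, and the results that follow from them.

\section{Memristive circuits}
\subsection{Memristive networks with boundaries}

We consider a graph with $M$ edges, each carrying a memristor in series with a constant voltage source $S_k$. In units in which $R_{on}=1$, the resistance of a memristor with internal memory $w\in[0,1]$ is
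\begin{equation}
R(w)=1+\xi w,\qquad \xi=\frac{R_{off}-R_{on}}{R_{on}}>0 .
\end{equation}
Let $\Omega$ be the orthogonal projector on the cycle space $\mathcal C$ of the graph, and let $W=\text{diag}(\vec w)$. The equation of \cite{ctd,mise} for passive components reads
\begin{equation}
\frac{d\vec w}{dt}=\vec f(\vec w)\equiv\alpha\vec w-\frac1\beta\,\vec i(\vec w),\qquad \vec i(\vec w)=(I+\xi\Omega W)^{-1}\Omega\vec S .
\label{eq:dyn}
\end{equation}
Here $\beta>0$ and $\vec i$ is the vector of currents. The case $\alpha>0$ describes decay towards the insulating state, and $\alpha=0$ a non-volatile device. We write $\theta=\alpha\beta$ and $s_\pm=\max(\pm s,0)$, and $\|\cdot\|$ is the Euclidean norm.

The constraint $0\le w_k\le1$ is imposed by setting $\dot w_k=0$ whenever $w_k$ is at an endpoint and $f_k$ points outwards. This is a projected dynamical system with a Lipschitz vector field on a convex polyhedron. Such a system has a unique absolutely continuous solution for all $t\ge0$, which depends continuously on the initial condition \cite{dupuis}. Since $\vec f$ is bounded, $\vec w(t)$ and $\vec i(t)$ are Lipschitz in time. At almost every time each memristor is in one of three modes:
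\begin{equation}
\begin{array}{ll}
\text{free:}& \beta\dot w=\theta w-i,\\
\text{lower boundary:}& w=0,\quad \dot w=0,\quad i\ge0,\\
\text{upper boundary:}& w=1,\quad \dot w=0,\quad i\le\theta .
\end{array}
\label{eq:modes}
\end{equation}
All relations involving time derivatives are meant almost everywhere. A state is a fixed point if and only if every pair $(w_k,i_k)$ lies on the curve
\begin{equation}
\Gamma=\{w=0,\ i\ge0\}\cup\{0\le w\le 1,\ i=\theta w\}\cup\{w=1,\ i\le\theta\}.
\end{equation}

We can now state what will be proved.

\medskip\noindent\textbf{Theorem.} \textit{Let $\Omega$ be any orthogonal projector, let $\vec S$ be constant, and let $\xi,\beta>0$. The constrained eqn.~(\ref{eq:dyn}) has the following properties.}
\begin{enumerate}
\item \textit{For every real $\alpha$, every trajectory converges to a fixed point. For $\alpha\ge0$ it reaches the fixed point in finite time.}
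\item \textit{For $\alpha>0$, the stable fixed points lie in $\{0,1\}^M$ and are exactly the local minima on $[0,1]^M$ of the functional $F$ of eqn.~(\ref{eq:F}).}
\item \textit{For $\alpha\le0$, the currents converge to the unique minimizer on $\mathcal C$ of the convex functional $\Psi$ of eqn.~(\ref{eq:Psi}). For $\alpha=0$, the time needed obeys eqn.~(\ref{eq:time}).}
\end{enumerate}

\subsection{Kirchhoff laws and the role of saturation}

The definition of the currents can be written as $\vec i=\Omega(\vec S-\xi W\vec i)$. Thus $\vec i$ is the unique vector in $\mathcal C$ such that
\begin{equation}
\sum_k R(w_k)\,i_k\,u_k=\vec S\cdot\vec u\qquad\text{for all }\vec u\in\mathcal C .
\label{eq:kirch}
\end{equation}
Consider two states $\vec w,\vec w'$ with currents $\vec i,\vec i'$. Choosing $\vec u=\vec i-\vec i'$ for both and subtracting, we obtain a form of Tellegen's theorem,
\begin{equation}
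\sum_k\big(R(w_k)i_k-R(w_k')i_k'\big)(i_k-i_k')=0 .
\label{eq:tell}
\end{equation}
The graph will enter only through these two identities.

\medskip\noindent\textbf{A specific example: two memristors in a loop.}
The function introduced in \cite{scc,phases} is
\begin{equation}
L=-\frac\alpha3\sum_k w_k^3-\frac{\alpha\xi}4\sum_{k,l}w_k^2\Omega_{kl}w_l^2+\frac1{2\beta}\sum_k w_k^2(\Omega\vec S)_k .
\end{equation}
For two memristors in a loop, all entries of $\Omega$ equal $\frac12$. Take $\alpha=\beta=1$, $\xi=2$, $\vec S=(\frac32,\frac32)$ and $\vec w=(1,\frac12)$. Both currents equal $\frac35$, so the first memristor stays at the upper boundary while $\dot w_2=-\frac1{10}$. Since $\partial_{w_2}L=-\frac14-\frac58+\frac34=-\frac18$, we find
\begin{equation}
\frac{dL}{dt}=\frac1{80}>0 .
\end{equation}
Thus $L$ is not a Lyapunov function for the constrained dynamics.

\section{Global properties of the dynamics}\label{sec:global}

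In this section we prove the first statement of the Theorem for $\alpha>0$. Measuring time in units of $1/\alpha$, and currents and sources in units of $\theta$, we can set $\alpha=\beta=1$.

\subsection{A single memristor and its filtered current}

We start with one memristor driven by an arbitrary continuous current $i(t)$. We attach to it an auxiliary variable $y$, which does not act back on the device and obeys
\begin{equation}
\dot y=2(i-y).
\label{eq:filter}
\end{equation}
Our goal is to construct a function $U(w,y)$, bounded on bounded sets, such that for all $t_1\le t_2$
\begin{equation}
U\big(w(t_2),y(t_2)\big)-U\big(w(t_1),y(t_1)\big)\le\int_{t_1}^{t_2} w\,i\,\dot y\,dt .
\label{eq:key}
\end{equation}

Let us look at the free mode first. Writing $a=\dot w$ and $d=w-y$, we have
\begin{equation}
i=w-a,\qquad \dot y=2(d-a),\qquad \dot d=3a-2d .
\label{eq:free}
\end{equation}
The polynomial $G=w^2y-\frac23w^3$ has derivative $\dot G=w^2\dot y-2wda$, and therefore
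\begin{equation}
w\,i\,\dot y-\dot G=-wa\dot y+2wda=2wa^2 .
\label{eq:surplus}
\end{equation}
This cancellation is the reason for the rate $2$ in eqn.~(\ref{eq:filter}). The function $G$ alone does not satisfy eqn.~(\ref{eq:key}) at the upper boundary. We will add a correction which repairs this, and whose growth in the free mode is at most the surplus $2wa^2$.

For $u\ge0$ and real $d$, define
\begin{equation}
h(u,d)=\begin{cases}
0,& d\le0,\\
\frac12ud^2,& 0<d\le2u,\\
2u^4/(3u-d),& 2u<d<3u,\\
+\infty,&\text{otherwise.}
\end{cases}
\end{equation}
For $u>0$ this function is non-decreasing in $d$ and diverges as $d$ increases to $3u$. It is continuously differentiable on $\{u>0,\ d<3u\}$, because at $d=2u$ both expressions give $h=2u^3$ and $\partial_uh=\partial_dh=2u^2$. Moreover, the identity $4u^3-d^2(3u-d)=(d-2u)^2(d+u)$ shows that
\begin{equation}
h(u,d)\ge\tfrac12u\,d_+^2 .
\label{eq:hlow}
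\end{equation}
Let $g=3-2w-y=d+3(1-w)$. For $\epsilon\ge0$ we set
\begin{equation}
E_\epsilon(w,y)=\min\Big\{h(w+\epsilon,d),\ \tfrac12g^2\Big\},\qquad U=G+E_0 .
\label{eq:U}
\end{equation}
Since $0\le E_0\le g^2/2$, the function $U$ is bounded on bounded sets.

The parameter $\epsilon$ is needed because $E_0$ is discontinuous at $w=y=0$. For $\epsilon>0$ the function $E_\epsilon$ is locally Lipschitz, since near any point where $h$ is infinite the minimum is given by $g^2/2$. We claim that for $\epsilon>0$
\begin{equation}
\frac{d}{dt}(G+E_\epsilon)\le w\,i\,\dot y+2\epsilon\,\dot w^2 .
\label{eq:keyeps}
\end{equation}
At a time when $w$ and $E_\epsilon$ are differentiable, $\dot E_\epsilon$ equals the derivative of any entry which attains the minimum in eqn.~(\ref{eq:U}). Indeed, the difference between that entry and $E_\epsilon$ is non-negative and vanishes at that time. In particular $\dot E_\epsilon=0$ when $d\le0$. We now check the three modes.

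\textit{Free mode.} Let $u=w+\epsilon$. By eqn.~(\ref{eq:surplus}) it is enough to show that $\dot E_\epsilon\le2ua^2$ when $d>0$. From eqn.~(\ref{eq:free}) we have $\dot g=-2d$, and $g\ge d>0$, so the entry $g^2/2$ decreases. If $0<d\le2u$, then
\begin{equation}
\dot h=ad\big(\tfrac12d+3u\big)-2ud^2\le4ud|a|-2ud^2\le2ua^2 .
\end{equation}
If $2u<d<3u$, we set $z=3u-d$, for which $\dot z=2d\ge4u$. Then
\begin{equation}
\dot h\le\frac{8u^3a}{z}-\frac{8u^5}{z^2}=2ua^2-2u\Big(a-\frac{2u^2}{z}\Big)^2\le2ua^2 .
\end{equation}

\textit{Lower boundary.} Here $\dot G=0=w\,i\,\dot y$. If $d=-y>0$, then $\dot d=-2(i+d)<0$ because $i\ge0$. Both entries of the minimum are non-decreasing in $d$, so $\dot E_\epsilon\le0$.

\textit{Upper boundary.} Here $g=d$, and eqn.~(\ref{eq:hlow}) gives $E_\epsilon(1,y)=\frac12(1-y)_+^2$. Hence $\partial_y(G+E_\epsilon)=\min(1,y)$, and
\begin{equation}
w\,i\,\dot y-\frac{d}{dt}(G+E_\epsilon)=2\big(i-\min(1,y)\big)(i-y).
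\end{equation}
For $y\le1$ this is twice a square. For $y>1$ both factors are non-positive, because $i\le1$.

This proves eqn.~(\ref{eq:keyeps}). We integrate it from $t_1$ to $t_2$ and let $\epsilon\to0$. Since $\dot w$ is bounded and $E_\epsilon\to E_0$ pointwise, we obtain eqn.~(\ref{eq:key}).

\subsection{Passive components and the absence of oscillations}

We now return to the circuit and filter every current, starting from $\vec y(0)=\vec i(0)$. The filter is linear and is the same on all edges, so $\vec y$ is bounded and both $\vec y$ and $\dot{\vec y}$ lie in $\mathcal C$. We can thus take $\vec u=\dot{\vec y}$ in eqn.~(\ref{eq:kirch}), which gives
\begin{equation}
\vec S\cdot\dot{\vec y}=\vec y\cdot\dot{\vec y}+2\|\vec i-\vec y\|^2+\xi\sum_kw_ki_k\dot y_k .
\end{equation}
By eqn.~(\ref{eq:key}), the function
\begin{equation}
\mathcal L(\vec w,\vec y)=\frac12\|\vec y\|^2-\vec S\cdot\vec y+\xi\sum_kU(w_k,y_k)
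\label{eq:lyap}
\end{equation}
satisfies, along every trajectory,
\begin{equation}
\mathcal L(t_2)+2\int_{t_1}^{t_2}\|\vec i-\vec y\|^2dt\le\mathcal L(t_1).
\end{equation}
This is the Lyapunov function we were looking for. Since $\mathcal L$ is bounded along the trajectory, $\vec i-\vec y$ is square integrable. It is also Lipschitz in time, so it tends to zero, and so does $\dot{\vec y}$. It follows that
\begin{equation}
\vec i(t+s)-\vec i(t)\to0\quad\text{as }t\to\infty,\quad\text{for every fixed }s\ge 0 .
\label{eq:slow}
\end{equation}
We deduce convergence in three steps.

First, there are finitely many fixed points. Suppose that two fixed points $\vec w,\vec w'$ have the same coordinates equal to $0$ and the same coordinates equal to $1$. In eqn.~(\ref{eq:tell}), each of these saturated edges contributes $R(w_k)(i_k-i_k')^2$. On every other edge $i_k=w_k$ and $i_k'=w_k'$, so the contribution is $(1+\xi w_k+\xi w_k')(w_k-w_k')^2$. All terms are non-negative, hence $\vec w=\vec w'$. There are thus at most $3^M$ fixed points.

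Second, the currents converge. Let $\vec i(t_n)\to\vec c$ with $t_n\to\infty$, and pass to a subsequence along which $\vec w(t_n)$ converges. By continuous dependence and eqn.~(\ref{eq:slow}), the solution starting from this limit has constant current $\vec c$. Each of its coordinates obeys the constrained scalar equation $\dot w_k=w_k-c_k$, so it either stays at $c_k$ or stops at an endpoint. Thus $\vec c$ is the current of a fixed point, and $\vec i(t)$ has finitely many limit points. The limit points of a bounded continuous curve form a connected set, so $\vec i(t)\to\vec c$.

Third, the memory converges. Given $\eta>0$, we have $|i_k-c_k|<\eta/2$ for all $t\ge t_\eta$. If $w_k>c_k+\eta$ at one such time, then $w_k$ rises with speed at least $\eta/2$ until it reaches $1$, where it remains. If $w_k<c_k-\eta$, it likewise ends at $0$. If neither happens for any $\eta$, then $w_k\to c_k$. In all cases $\vec w(t)$ has a limit, which is a fixed point by continuous dependence.

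\subsection{Freezing in finite time and stability}\label{sec:freeze}

We now show that the limit is actually reached. Let $\vec w^*$ be any fixed point, with currents $\vec i^*$, and let
\begin{equation}
J=\{k:\ i_k^*=w_k^*\}.
\end{equation}
For $k\notin J$, the coordinate $w_k^*$ is at an endpoint and $f_k(\vec w^*)$ points strictly outwards. We choose a neighborhood $\mathcal O$ of $\vec w^*$ on which these $f_k$ keep their sign and stay away from zero. We take it so small that a coordinate $w_k$ can be at an endpoint only if $w_k=w_k^*$.

We claim that a solution which stays in $\mathcal O$ for all $t\ge t_0$, and has $w_k(t_0)=w_k^*$ for all $k\notin J$, equals $\vec w^*$ for all $t\ge t_0$.

Let $\vec\delta=\vec w-\vec w^*$. The coordinates outside $J$ do not move. For $k\in J$ the constraint can act only when $\delta_k=0$, so
\begin{equation}
\delta_k\dot\delta_k=\delta_k^2-\delta_k(i_k-i_k^*).
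\label{eq:delta}
\end{equation}
Eqn.~(\ref{eq:tell}) for the pair $\vec w,\vec w^*$ reads
\begin{equation}
\sum_kR(w_k)(i_k-i_k^*)^2+\xi\sum_{k\in J}i_k^*\delta_k(i_k-i_k^*)=0 .
\end{equation}
The quantity $N=\xi\sum_{k\in J}i_k^*\delta_k^2$ is non-negative, because $i_k^*=w_k^*\ge0$ on $J$. The last two equations give
\begin{equation}
\tfrac12\dot N=N+\sum_kR(w_k)(i_k-i_k^*)^2 .
\end{equation}
Since $N$ is bounded it must vanish identically, and then $\vec i=\vec i^*$. Eqn.~(\ref{eq:delta}) becomes $\frac{d}{dt}\delta_k^2=2\delta_k^2$, and boundedness forces $\vec\delta=0$. This proves the claim.

A trajectory converging to $\vec w^*$ eventually stays in $\mathcal O$, and its coordinates outside $J$ then reach their endpoints in finite time. By the claim, it equals $\vec w^*$ from that moment on. This completes the first statement of the Theorem for $\alpha>0$.

The claim also decides stability in the sense of Lyapunov. If $J$ is not empty, an arbitrarily small displacement of a coordinate in $J$ gives a solution which leaves $\mathcal O$. If $J$ is empty, every coordinate of a nearby state moves monotonically to its endpoint. Restoring the units, a state is a stable fixed point if and only if
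\begin{equation}
\vec w\in\{0,1\}^M,\qquad i_k>0\ \text{ where }w_k=0,\qquad i_k<\theta\ \text{ where }w_k=1 .
\label{eq:stable}
\end{equation}

We note that the devices need not be identical, provided that they share the same $\alpha>0$. Let edge $k$ have resistance $r_k(1+\xi_kw_k)$, with $r_k>0$ and $\xi_k\ge0$, and its own $\beta_k>0$ and $\theta_k=\alpha\beta_k$. The proof of finite-time freezing goes through with
\begin{equation}
\mathcal L=\sum_kr_k\Big[\tfrac12y_k^2+\xi_k\theta_k^2\,U\big(w_k,y_k/\theta_k\big)\Big]-\vec S\cdot\vec y,\qquad N=\sum_{k\in J}r_k\xi_k\beta_k\,i_k^*\delta_k^2 .
\end{equation}
The case $\xi_k=0$ covers ordinary resistors, and polarities can be absorbed in the orientation of the edges.

\subsection{A different decay law}

Part of the literature uses an inequivalent model, called the direct parametrization in \cite{barrows}. In suitable units it reads $\dot x=i-x$, with $x\in[0,1]$ and resistance $\tilde R(x)=1-\chi x$, where $\rho=1-\chi=R_{on}/R_{off}$. For this model our method gives a partial result: \textit{if $R_{off}/R_{on}<5$, every limit point of every trajectory is a fixed point.}

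We now use the filter $\dot y=i-y$, and write $d=y-x$ and $a=\dot x$. Let $\gamma(x)=2-3\chi x$, and define the non-negative functions $p(x)=\int_0^x\gamma$ and $q(x)=\int_x^1\gamma_+$. We set
\begin{equation}
\tilde U=\int_0^xu\tilde R(u)\,du+x\tilde R(x)\,d+q(x)\,d_++\tfrac\rho2d_+^2+p(x)\,d_-+\tfrac12d_-^2 ,
\end{equation}
and $\Delta=\tilde R\,i\,\dot y-\frac{d}{dt}\tilde U$. In the free mode $\dot y=a-d$ and $\dot d=-d$, which gives
\begin{equation}
\Delta=\begin{cases}\tilde Ra^2+\gamma_-\,ad+\rho d^2+qd,&d>0,\\ \tilde Ra^2+d^2+p|d|,&d<0.\end{cases}
\end{equation}
In both cases $\Delta\ge\kappa a^2$ with $\kappa=\rho-\frac12(3\chi-2)_+$, which is positive for $\chi<\frac45$. At almost every time with $d=0$ we have $\dot d=0$, and then $\Delta=\tilde Ra^2$ in every mode.

At the boundaries $\Delta=(\tilde Ri-\partial_y\tilde U)(i-y)$. At $x=1$, where $i\ge1$, this equals $\rho(i-y)^2$ for $d>0$, and both factors are non-negative for $d<0$. At $x=0$, where $i\le0$, it equals $(i-y)^2$ for $d<0$, and both factors are non-positive for $d>0$.

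By eqn.~(\ref{eq:kirch}) with $\tilde R$ in place of $R$, the bounded function $\sum_k\tilde U(x_k,y_k)-\vec S\cdot\vec y$ therefore decreases at a rate of at least $\kappa\|\dot{\vec x}\|^2$. Hence $\dot{\vec x}$ is square integrable, and $\vec x(t+s)-\vec x(t)\to0$ for every $s$. Continuous dependence gives the result.

\section{Dynamics as a constrained optimization}\label{sec:opt}

We return to eqn.~(\ref{eq:dyn}), with general $\alpha$ and $\beta$, and ask which problem the circuit solves. In \cite{mise} this question was addressed for $\xi\ll1$ and $\alpha=0$ in the bulk. Here we answer it for every $\xi$, with the boundaries included.

\subsection{Positive decay: a concave problem}

For $\alpha>0$ we define
\begin{equation}
F(\vec w)=\min_{\vec y\in\mathcal C}\Big\{\frac12\|\vec y\|^2-\vec S\cdot\vec y+\frac\xi2\sum_k\big[w_k(y_k)_+^2+(y_k)_-^2\big]\Big\}-\frac{\xi\theta^2}6\sum_kw_k^3 .
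\label{eq:F}
\end{equation}
The expression in braces is strongly convex in $\vec y$. Its minimizer $\hat y(\vec w)$ is the unique vector in $\mathcal C$ such that
\begin{equation}
\sum_k\big[\hat y_k+\xi w_k(\hat y_k)_+-\xi(\hat y_k)_-\big]u_k=\vec S\cdot\vec u\qquad\text{for all }\vec u\in\mathcal C .
\label{eq:yhat}
\end{equation}
The first term of $F$ is a minimum of affine functions of $\vec w$, so $F$ is strictly concave on the cube. Since the minimizer is unique and continuous in $\vec w$, the envelope theorem shows that $F$ is continuously differentiable, with
\begin{equation}
\partial_{w_k}F=\frac\xi2\big[(\hat y_k)_+^2-\theta^2w_k^2\big].
\end{equation}

A strictly concave function can have a local minimum on the cube only at a vertex. A vertex is a local minimum exactly when all the inward derivatives are strictly positive. Here this means that $\hat y_k>0$ where $w_k=0$, and $\hat y_k<\theta$ where $w_k=1$.

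Now, eqns.~(\ref{eq:yhat}) and (\ref{eq:kirch}) coincide for any vector whose negative entries occur only where $w_k=1$. Hence, if either $\hat y$ or $\vec i$ satisfies the inequalities above, then $\hat y=\vec i$. The condition for a local minimum is therefore eqn.~(\ref{eq:stable}), which proves the second statement of the Theorem. In particular a stable state always exists, since $F$ attains its minimum.

The functional $F$ is also the value of our Lyapunov function at rest. For $\theta=1$ one has $U(w,i)=\frac12wi^2-\frac16w^3$ on $\Gamma$, so $\mathcal L(\vec w^*,\vec i^*)=F(\vec w^*)$ at every fixed point.

\subsection{Zero or negative decay: a convex problem}

For $\alpha\le0$ the voltage is a function of the current along $\Gamma$. Namely, $R(w)j=\phi(j)$ for all $(w,j)\in\Gamma$, where
\begin{equation}
\phi(j)=\begin{cases}j,&j\ge0,\\ j+\xi j^2/\theta,&\theta<j<0,\\ (1+\xi)j,&j\le\theta.\end{cases}
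\end{equation}
The middle case is absent for $\alpha=0$. The function $\phi$ is continuous and has slope at least $1$. Thus the functional
\begin{equation}
\Psi(\vec i)=\sum_k\int_0^{i_k}\phi(j)\,dj-\vec S\cdot\vec i ,
\label{eq:Psi}
\end{equation}
which is Millar's content \cite{millar} for this characteristic, has a unique minimizer $\vec i^*$ on $\mathcal C$. We choose $\vec w^*$ with $(w_k^*,i_k^*)\in\Gamma$ for all $k$. The optimality condition for $\vec i^*$ is then eqn.~(\ref{eq:kirch}) at $\vec w^*$, so $\vec w^*$ is a fixed point with currents $\vec i^*$.

To show that the circuit finds this minimum, we introduce
\begin{equation}
V(\vec w)=\beta\sum_k\int_{w_k^*}^{w_k}\Big[\big(R(u)+R(w_k^*)\big)i_k^*-2\theta uR(u)\Big]du ,
\end{equation}
and set $j_k=i_k+\beta\dot w_k$. In each mode of eqn.~(\ref{eq:modes}) we have $(w_k,j_k)\in\Gamma$, and $j_k=\theta w_k$ whenever $\dot w_k\ne0$. Substituting $i_k=j_k-\beta\dot w_k$, the $k$-th term of eqn.~(\ref{eq:tell}) for the pair $\vec w,\vec w^*$ becomes
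\begin{multline}
\big(\phi(j_k)-\phi(i_k^*)\big)(j_k-i_k^*)+\beta^2R(w_k)\dot w_k^2\\
+\beta\dot w_k\Big[\big(R(w_k)+R(w_k^*)\big)i_k^*-2R(w_k)j_k\Big].
\end{multline}
The terms on the second line add up to $\dot V$. Since the total vanishes,
\begin{equation}
\dot V\le-\|\vec j-\vec i^*\|^2-\beta^2\|\dot{\vec w}\|^2\le-\tfrac12\|\vec i-\vec i^*\|^2 .
\label{eq:Vdot}
\end{equation}
As $V$ is bounded and $\vec i$ is Lipschitz in time, $\vec i\to\vec i^*$.

Consider first $\alpha<0$. The constraint gives $(\vec w-\vec w^*)\cdot\dot{\vec w}\le(\vec w-\vec w^*)\cdot\vec f(\vec w)$, and the fixed point satisfies $(\vec w-\vec w^*)\cdot\vec f(\vec w^*)\le0$. Therefore
\begin{equation}
\frac12\frac{d}{dt}\|\vec w-\vec w^*\|^2\le\alpha\|\vec w-\vec w^*\|^2+\frac{\sqrt M}\beta\|\vec i-\vec i^*\| ,
\end{equation}
and $\vec w\to\vec w^*$.

Now let $\alpha=0$. If $\vec i^*=0$, then $\Omega\vec S=0$ and nothing moves. Otherwise, let $m$ be the smallest non-zero value of $|i_k^*|$, and let $b=2\beta(1+\xi)$. On the edges with $i_k^*\ne0$ we have
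\begin{equation}
w_k^*=\tfrac12\big(1-\text{sign}\,i_k^*\big).
\label{eq:sign}
\end{equation}
Let $K(t)$ be the set of these edges for which $w_k(t)\ne w_k^*$. Only edges in $K$ contribute to $V$, and each contributes a positive amount of at most $b|i_k^*|$. For $k\in K$, the condition $(w_k,j_k)\in\Gamma$ implies $j_ki_k^*\le0$. As long as $V>0$, eqn.~(\ref{eq:Vdot}) and the Cauchy--Schwarz inequality thus give
\begin{equation}
-\dot V\ge\sum_{k\in K}(i_k^*)^2\ge\max\Big\{\frac{V^2}{b^2M},\ \frac{mV}b,\ m^2\Big\}.
\end{equation}

The first bound yields $V(t)\le b^2M/t$, so $V\le bmM$ at time $b/m$. By the second, $V\le bm$ after a further time $(b/m)\ln M$. By the third, $V=0$ after a further time $b/m$. At that point $K$ is empty, so $(w_k,i_k^*)\in\Gamma$ for all $k$ and the state is a fixed point. From any initial condition, the circuit therefore freezes within a time
\begin{equation}
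T\le\frac{2\beta(1+\xi)}{m}\,(2+\ln M).
\label{eq:time}
\end{equation}
This completes the proof of the Theorem.

The bound cannot be improved by more than a factor $4(2+\ln M)$. Indeed, a loop of $M$ memristors with all $S_k=m$ and $w_k(0)=1$ obeys $\beta\dot w=-m/(1+\xi w)$, and freezes at time $\beta(1+\xi/2)/m$.

Eqn.~(\ref{eq:sign}) shows that the final state of every current-carrying memristor is independent of the initial condition. The heuristic formula $\frac12(1-\text{sign}\,\Omega\vec S)$ of \cite{asym} is recovered by replacing $\vec i^*$ with its value $\Omega\vec S$ at $\xi=0$.

The convex problem also controls the case $\alpha>0$ when the sources are strong. Let $\phi_0$ and $\vec i^0$ be the characteristic and the minimizer for $\alpha=0$. At a fixed point with $\alpha>0$ we have $R(w_k)i_k=\phi_0(i_k)+e_k$, where $e_k=\xi w_k(i_k)_+$ lies in $[0,\xi\theta]$ and vanishes unless $0<i_k\le\theta$. Eqn.~(\ref{eq:tell}) gives $\|\vec i-\vec i^0\|^2\le-\vec e\cdot(\vec i-\vec i^0)$, and thus
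\begin{equation}
\|\vec i-\vec i^0\|\le\|\vec e\|\le\xi\theta\sqrt M .
\end{equation}
If $\min_k|i_k^0|>\theta(1+\xi\sqrt M)$, it follows that $\vec e=0$ and $\vec i=\vec i^0$. Every trajectory then ends in the binary state $\frac12(1-\text{sign}\,\vec i^0)$.

\section{Conclusions}

We have shown that a passive memristive circuit governed by eqn.~(\ref{eq:dyn}) always converges under constant voltages, and that it freezes in finite time when $\alpha\ge0$. This turns the local absence of oscillations found in \cite{mise} into a global statement, and covers the boundaries left out in \cite{scc}. We have also identified the optimization problem at arbitrary non-linearity. Without decay it is convex and is solved globally. With positive decay it is concave, and its local minima are the stable binary states.

Some questions remain. For $\alpha>0$ a trajectory may end at an unstable fixed point, and we have not shown that this is exceptional. Our argument requires a decay constant common to all devices. For the direct parametrization we have excluded persistent oscillations only when $R_{off}/R_{on}<5$, and we do not know whether they can occur at larger ratios.

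\end{document}
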